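# Involutions that become hyperbolic over a conic: a proof without triality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quéguiner-Mathieu and Tignol constructed a division algebra of degree 8 with a totally decomposable orthogonal involution that becomes hyperbolic over the function field of the conic of a quaternion algebra $Q$. It contains $Q$, but does not contain $Q$ with its canonical involution. We give an elementary proof of their theorem, for the same algebra over the same field. One eigenvector argument replaces triality and the exceptional isomorphism $\mathsf B_2\equiv\mathsf C_2$. An independent last section gives a short proof of their classification in degree 4.

## 1. Introduction

All fields have characteristic different from 2. For a quaternion division algebra $Q=(a,b)_F$, let $n_Q=\langle1,-a,-b,ab\rangle$ be its norm form, $\mathrm{can}$ its canonical involution, and $F_Q$ the function field of the conic $a\xi^2+b\eta^2=1$.

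An involution $\sigma$ on an $F$-algebra $A$ is *hyperbolic* if $\sigma(e)=1-e$ for some idempotent $e$. It is *totally decomposable* if $A$ is a tensor product of $\sigma$-stable quaternion subalgebras. We say that $(A,\sigma)$ *contains* $(Q,\mathrm{can})$ if there are $i,j\in A$ with
$$i^2=a,\qquad j^2=b,\qquad ij=-ji,\qquad \sigma(i)=-i,\qquad\sigma(j)=-j.\tag{1}$$
In that case $\sigma$ becomes hyperbolic over $F_Q$. The main theorem of [QT] shows that the converse fails, even for division algebras.

Let $F_0$ be any field of characteristic $\ne2$, and let $t,u,a,b$ be indeterminates. Put
$$k=F_0(t,u),\qquad F=k((a))((b)),\qquad Q=(a,b)_F,$$
$$q_1=\langle1+t,u\rangle,\quad q_2=\langle1,u\rangle,\quad q_3=\langle1,t+u\rangle,\quad q_4=\langle t,\,t(1+t)(t+u)\rangle,$$
$$\varphi=q_1\perp-a\,q_2\perp-b\,q_3\perp ab\,q_4 .$$
The form $\varphi$ has dimension 8 and determinant 1. Let $(A,\sigma)$ be either simple component of its even Clifford algebra, with the canonical involution.

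**Theorem 1** ([QT, Theorem 5.2 and abstract]). *The algebra $A$ is a division algebra of degree 8 containing $Q$. The involution $\sigma$ is orthogonal, totally decomposable, and hyperbolic over $F_Q$. Nevertheless, $(A,\sigma)$ does not contain $(Q,\mathrm{can})$.*

### Previous work

The form $\varphi$ extends a 7-dimensional form of Hoffmann and Van Geel [HVG]. The central point of the proof is the implication
$$(A,\sigma)\text{ contains }(Q,\mathrm{can})\ \Longrightarrow\ \varphi\text{ has a subform similar to }\langle1,-a,-b\rangle.\tag{2}$$
In [QT, Proposition 5.1], the equivalence $\mathsf B_2\equiv\mathsf C_2$ is applied to the centralizer of $Q$ to build a second 8-dimensional form. That form is then shown to be similar to $\varphi$, using the Clifford algebra of the algebra with involution $(A,\sigma)$ and the triality theorem [KMRT, (42.3)]. To identify the algebra $A$, the form of [HVG] is embedded in a 12-dimensional form and Clifford invariants are computed in the Brauer group.

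I know of no other proof of Theorem 1. The later papers [DQ] and [CQ] treat degree 4 and minimal quadratic forms in characteristic 2.

### What is new

The new step is Lemma 2: when $A$ is a division algebra, *every skew-symmetric element with scalar square is a product of two orthogonal vectors*. Its proof is linear algebra. It gives (2) for division algebras, which is the case needed, and it exhibits the subform directly from $i$ and $j$.

We also write down generators of $Q$ in $A$ and a zero of $\varphi$ over $F_Q$. As a result, the proof of Theorem 1 uses no triality, no exceptional isomorphism, no Clifford algebra of an algebra with involution, and no Brauer group computation. No result of [QT] or [HVG] is assumed. The valuation arguments in Steps 2 and 5 follow those papers and are given in full.

## 2. Preliminaries

We use two textbook facts.

**(S) Springer's theorem** [Lam, VI.1]. Let $K$ be a discretely valued field with uniformizer $\pi$ and residue characteristic $\neq 2$. Let $f,g$ be diagonal forms with unit entries. If their reductions are anisotropic, so is $f\perp\pi g$. If $K$ is complete, the Witt index of $f\perp\pi g$ is the sum of the Witt indices of the two reductions.

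**(L) Laurent series.** Let $D$ be a central simple $E$-algebra and let $c,d\in E^\times$, with $d$ a nonsquare. If $D\otimes_EE(\sqrt d)$ is a division algebra, so is $D\otimes_E(d,cz)_{E((z))}$. Indeed, the latter is the ring of twisted Laurent series over $D\otimes_E E(\sqrt d)$ in a variable that has square $cz$, commutes with $D$, and anticommutes with $\sqrt d$.

In the rest of this section and in Section 3, $(V,\varphi)$ is any 8-dimensional quadratic space of determinant 1 over any field $F$. Let $C$ be its Clifford algebra, $C_0$ the even part, and $\sigma$ the involution fixing $V$ pointwise.

Choose an orthogonal basis $e_1,\dots,e_8$ of $V$. The ordered products $e_I=\prod_{r\in I}e_r$ with $|I|$ even form a basis of $C_0$, and
$$e_Ie_J=(-1)^{|I\cap J|}e_Je_I,\qquad \sigma(e_I)=(-1)^{|I|/2}e_I,\qquad e_I^2=(-1)^{|I|/2}\prod_{r\in I}\varphi(e_r).\tag{3}$$
Some scalar multiple $\omega$ of $e_1\cdots e_8$ has square 1. It is central in $C_0$ and fixed by $\sigma$. The two components of $C_0$ are $A=C_0/(\omega-1)$, for the two choices of $\omega$. They are central simple of degree 8 [Lam, V.2].

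**Skew elements.** Passing to $A$ identifies each $e_I$ with a nonzero multiple of the complementary monomial. One monomial from each complementary pair therefore gives a basis of $A$. By (3), the skew monomials are those with $|I|=2$ or $6$. Hence the 28 elements $e_{rs}$, $r<s$, form a basis of $\operatorname{Skew}(A,\sigma)$. In particular $\sigma$ is orthogonal.

Embed $\Lambda^2V$ in $C_0$ by $v\wedge w=\frac12(vw-wv)$. The projection $C_0\to A$ then identifies
$$\Lambda^2V=\operatorname{Skew}(A,\sigma).\tag{4}$$

**Isotropy.** If $\varphi$ is isotropic, choose isotropic vectors $v,w$ with $vw+wv=1$. Then $e=vw$ is idempotent and $\sigma(e)=1-e$. Thus
$$\varphi\text{ isotropic}\ \Longrightarrow\ \sigma\text{ hyperbolic}.\tag{5}$$
The image of $e$ in $A$ is neither 0 nor 1. So $\varphi$ is anisotropic whenever $A$ is a division algebra.

## 3. Skew-symmetric square roots

**Lemma 2.** *Suppose $A$ is a division algebra. If $x\in\operatorname{Skew}(A,\sigma)$ and $x^2=d\in F^\times$, then $x$ is a product of two orthogonal vectors of $V$.*

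*Proof.* Lift $x$ to $\Lambda^2V\subset C$ by (4). The derivation $[x,\,\cdot\,]$ of $C$ preserves $V$, as one checks for $x=e_{rs}$. Let $X$ be its restriction to $V$ and $D$ its restriction to $\Lambda^2V$, so that
$$D(v\wedge w)=Xv\wedge w+v\wedge Xw.$$
If $\lambda_1,\dots,\lambda_8$ are the eigenvalues of $X$ in an algebraic closure, those of $D$ are the sums $\lambda_r+\lambda_s$ with $r<s$.

By (4) we may compute $D$ in $A$. There $D^2y=2dy-2xyx$, and so $D^3=4dD$. Moreover $D\ne0$, because the skew elements generate $A$ and $x$ is not central. Hence the sums $\lambda_r+\lambda_s$ lie in $\{0,\pm2\sqrt d\}$ and are not all zero. For distinct $p,r,s$ we have
$$2\lambda_p=(\lambda_p+\lambda_r)+(\lambda_p+\lambda_s)-(\lambda_r+\lambda_s).$$
So every $\lambda_p$ lies in $F\sqrt d$, and one of them equals $c\sqrt d$ with $c\in F^\times$.

Thus $X^2$ has the eigenvalue $c^2d$, which lies in $F$. Choose $0\ne v\in V$ with $X^2v=c^2d\,v$, and put $w=Xv$. Apply the derivation twice to the scalar $v^2=\varphi(v)$. This gives
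$$vw+wv=0,\qquad w^2+c^2d\,v^2=0 .$$
Hence $v\perp w$, and
$$[x,vw]=w^2+c^2d\,v^2=0,\qquad (vw)^2=-v^2w^2=c^2\varphi(v)^2d.$$
As $\varphi$ is anisotropic, we can form $y=vw/(c\,\varphi(v))\in A$. It commutes with $x$ and has square $d$. So $(x-y)(x+y)=0$, and $x=\pm y$ because $A$ is a division algebra. ∎

**Corollary 3.** *Suppose $A$ is a division algebra and $i,j\in A$ satisfy (1), with $a,b\in F^\times$. Then $i=vw$ and $j=vw'$ for pairwise orthogonal vectors $v,w,w'$, which span a subform of $\varphi$ similar to $\langle1,-a,-b\rangle$.*

*Proof.* The elements $i$, $j$ and $i+j$ are nonzero and skew, and have scalar squares. By Lemma 2 they are decomposable in $\Lambda^2V$. Their exterior squares therefore vanish, which gives $i\wedge j=0$ in $\Lambda^4V$. So the planes of $i$ and $j$ share a nonzero vector $v$.

Since $\varphi(v)\ne0$, we can write $i=vw$ and $j=vw'$ with $w,w'$ orthogonal to $v$. For all $r,s\in F$,
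$$ar^2+bs^2=(ri+sj)^2=-\varphi(v)\,\varphi(rw+sw').$$
Hence $w\perp w'$, and $v,w,w'$ span a subform isometric to $\varphi(v)\langle1,-a,-b\rangle$. ∎

## 4. Proof of Theorem 1

Return to the field and the form of Section 1. The squares of $e_1,\dots,e_8$ are
$$1+t,\quad u,\quad -a,\quad -au,\quad -b,\quad -b(t+u),\quad abt,\quad abt(1+t)(t+u).$$
We already know that $A$ has degree 8 and that $\sigma$ is orthogonal.

**Step 1: $\sigma$ is totally decomposable.** Consider the three pairs
$$(e_{34},\,e_{1357}),\qquad(e_{3456},\,e_{68}),\qquad(e_{1234},\,e_{17}).$$
By (3), the members of each pair anticommute, members of different pairs commute, and each is fixed by $\sigma$ up to sign. So the pairs generate three commuting $\sigma$-stable quaternion algebras. Their tensor product is $A$, by dimension. Put $m=t(1+t)$. Reading off the squares modulo $F^{\times2}$ from (3), we get
$$A\simeq(-u,\,m)\otimes(u(t+u),\,am)\otimes(1+t,\,-abm).\tag{6}$$

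**Step 2: $A$ is a division algebra.** The field $M=k\bigl(\sqrt{1+t},\sqrt{u(t+u)}\bigr)$ has degree 4 over $k$. It embeds over $k$ in $F_0(u)((t))$, where $1+t$ and $u(t+u)=u^2(1+t/u)$ are squares. Over this Laurent series field, $(-u,m)\simeq(-u,t)$ is a division algebra by (L). Hence $(-u,m)_M$ is a division algebra.

By (L) with $z=a$, the product of the first two factors in (6) is a division algebra over $k(\sqrt{1+t})((a))=k((a))(\sqrt{1+t})$. By (L) with $z=b$, the whole product is a division algebra over $F$.

**Step 3: $A$ contains $Q$.** The elements $z_1=e_{12}$, $z_2=e_{34}/a$ and $z_3=e_{56}/b$ commute. Their squares are $-u(1+t)$, $-u$ and $-(t+u)$. Put
$$g=(z_2+z_3)\,e_{57},\qquad h=(z_2+z_1)\,e_{27}.$$
The element $e_{57}$ anticommutes with $z_3$ and commutes with $z_1,z_2$. The element $e_{27}$ anticommutes with $z_1$ and $e_{57}$, and commutes with $z_2,z_3$. Therefore $gh=-hg$, and
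$$g^2=(z_2^2-z_3^2)\,e_{57}^2=a\,(bt)^2,\qquad h^2=(z_2^2-z_1^2)\,e_{27}^2=-ab\,(ut)^2.$$
So $g$ and $h$ generate a copy of $(a,-ab)_F\simeq Q$.

**Step 4: $\sigma$ is hyperbolic over $F_Q$.** Comparing the coefficients of $1$, $t$ and $u$ verifies the identity
$$\varphi(b\eta^2,\ 1,\ b\xi\eta^2,\ \xi,\ b\eta^3,\ \eta,\ \xi\eta,\ 0)=(b^2\eta^4-tb\eta^2+u)\,(1-a\xi^2-b\eta^2).$$
Thus $\varphi$ is isotropic over $F_Q$, and (5) applies. (The identity makes explicit the chain of conics underlying the construction in [HVG]; compare [Ro].)

**Step 5: $(A,\sigma)$ does not contain $(Q,\mathrm{can})$.** Suppose it does. By Step 2 and Corollary 3, the form $\varphi\perp-\lambda n_Q$ has Witt index at least 3 for some $\lambda\in F^\times$. Every square class of $F$ meets $k^\times\cdot\{1,-a,-b,ab\}$, and $-a\,n_Q\simeq-b\,n_Q\simeq n_Q$. We may therefore take $\lambda\in k^\times$.

By (S), applied twice, this Witt index is the sum of the Witt indices of the four ternary forms $q_r\perp\langle-\lambda\rangle$ over $k$. Hence at least three of the $q_r$ represent $\lambda$. We show that at most two do. We apply (S) to the $(t+u)$-adic and $u$-adic valuations of $k$, both of which have residue field $F_0(t)$.

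First, $q_3$ and $q_4$ cannot both represent $\lambda$. Indeed,
$$q_3\perp-q_4=\langle1,-t\rangle\perp(t+u)\langle1,-t(1+t)\rangle$$
is anisotropic, since $t$ and $t(1+t)$ are nonsquares in $F_0(t)$. Now consider the $u$-adic value of $\lambda$.

* If it is odd, neither $q_3$ nor $q_4$ represents $\lambda$, because their reductions $\langle1,t\rangle$ and $\langle t,t^2(1+t)\rangle$ are anisotropic.
* If it is even, we may assume that $\lambda$ is a unit. Then $q_1$ and $q_2$ cannot both represent $\lambda$. Otherwise the residue of $\lambda$ would be both a square and $1+t$ times a square in $F_0(t)$.

In either case at most two of the four forms represent $\lambda$. This contradiction proves Theorem 1. ∎

## 5. Complement: the classification in degree 4

This section is independent of the proof above. The other result announced in the abstract of [QT] is a classification in degree 4. Its orthogonal case takes only a few lines there. Its symplectic case is the following theorem. Here $F$ is arbitrary, $Q$ is a quaternion division algebra over $F$, and $\mathrm{Ad}\,f$ denotes the matrix algebra with the involution adjoint to a quadratic form $f$.

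**Theorem 4** ([QT, Theorem 3.6]). *A symplectic involution $\tau$ on a central simple $F$-algebra $B$ of degree 4 is hyperbolic over $F_Q$ if and only if one of the following holds:*

*(a) $(B,\tau)\simeq(Q,\mathrm{can})\otimes(Q',\rho)$ for some quaternion algebra $Q'$ with orthogonal involution $\rho$;*

*(b) $(B,\tau)\simeq\mathrm{Ad}\langle1,-\lambda\rangle\otimes(Q',\mathrm{can})$ for some $\lambda\in F^\times$ and some quaternion algebra $Q'$ such that $Q\otimes Q'$ is a division algebra and $\langle1,-\lambda\rangle\otimes n_Q\simeq\langle1,-\lambda\rangle\otimes n_{Q'}$.*

The long part of the proofs in [QT] and, in characteristic 2, in [DQ] is the case where $B$ contains $Q$. It rests on the classification of symplectic involutions by a relative invariant of degree 3. We replace it by a dimension count in the Witt ring. This is in the spirit of [HLVG], whose description of 5-dimensional minimal forms is equivalent to Theorem 4, as shown in [QT, §4]. The other case follows [QT].

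We use four standard results, all of which are also used in [QT].

1. $(B,\tau)$ is the even Clifford algebra, with its canonical involution, of a 5-dimensional form $\psi$ of determinant 1. Over any extension of $F$, $\tau$ is hyperbolic if and only if $\psi$ is isotropic [KMRT, §15.C].
2. An anisotropic form that is hyperbolic over $F_Q$ is isometric to $\theta\otimes n_Q$ for some form $\theta$ [Lam, X.4.11].
3. A central division algebra that does not remain division over $F_Q$ contains $Q$ [Me, Theorem 1].
4. Every symplectic involution on $M_2(Q')$ is isomorphic to $\mathrm{Ad}\langle1,-\mu\rangle\otimes(Q',\mathrm{can})$ for some $\mu\in F^\times$, and $\mu$ may be multiplied by any nonzero value of $n_{Q'}$. Over any extension of $F$, the involution is hyperbolic if and only if $\langle1,-\mu\rangle\otimes n_{Q'}$ is (Jacobson; see [Sch, Ch. 10, §1]).

*Proof of Theorem 4.* Condition (a) is clearly sufficient, and (b) is sufficient by fact 4. Conversely, assume that $\tau$ is hyperbolic over $F_Q$. Let $\mathbb H$ denote the hyperbolic plane.

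*Suppose $B$ contains $Q$,* say $B=Q\otimes Q'$. Write $n_Q=\langle1\rangle\perp\nu$ and $n_{Q'}=\langle1\rangle\perp\nu'$. Over $F_Q$, the form $\psi$ is the sum of $\mathbb H$ and a ternary form with determinant $-1$ and even Clifford algebra $Q'_{F_Q}$. These two invariants determine a ternary form, so it is $-\nu'$. Thus $\psi\perp\nu'$ is hyperbolic over $F_Q$.

By fact 2, the anisotropic part of $\psi\perp\nu'$ is $\theta\otimes n_Q$ with $\dim\theta\le2$. The Clifford invariant of $\psi\perp\nu'$ is $[B]+[Q']=[Q]\ne0$, so $\dim\theta$ is odd. Hence $\theta=\langle c\rangle$, and
$$\psi\perp\mathbb H\simeq c\,n_Q\perp-\nu'.$$
The right side is isotropic, so $c\,n_Q$ and $\nu'$ have a common value $s\ne0$. Then $c\,n_Q\simeq s\,n_Q=\langle s\rangle\perp s\nu$. Cancelling $\langle s,-s\rangle\simeq\mathbb H$ shows that $s\nu$ is a subform of $\psi$. So $(B,\tau)$ contains $C_0(s\nu)\simeq(Q,\mathrm{can})$, and taking the centralizer gives (a).

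*Suppose $B$ does not contain $Q$.* By fact 3, $B\simeq M_2(Q')$ for some quaternion algebra $Q'$. The algebra $Q\otimes Q'$ is division, since $Q\otimes Q'\simeq M_2(Q'')$ would give $B\simeq Q\otimes Q''$.

Choose $\mu$ as in fact 4. The Pfister form $\langle1,-\mu\rangle\otimes n_{Q'}$ is hyperbolic over $F_Q$. It is therefore isometric to $\langle1,-\kappa\rangle\otimes n_Q$ for some $\kappa\in F^\times$: take $\kappa=1$ if it is hyperbolic, and otherwise apply fact 2 and scale by a value of $\theta$. It follows that
$$\mu\,n_{Q'}\perp-\kappa\,n_Q\simeq n_{Q'}\perp-n_Q .$$
The right side is isotropic, so $\mu\,n_{Q'}$ and $\kappa\,n_Q$ have a common value $\lambda\ne0$. We may replace both $\mu$ and $\kappa$ by $\lambda$, which gives (b). ∎
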